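\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rot}{{\rm rot}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\et}{{\bf e}_\theta}

\begin{document}

\title{Stationary planar flows around a rotating obstacle\\ without smallness of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We consider the stationary Navier-Stokes equations outside a planar obstacle rotating with speed $\alpha\ne0$. A solution vanishing at infinity is shown to exist for every Lipschitz obstacle, every $\alpha$, and every force, however large, in the class introduced by Gallagher, Higaki, and Maekawa. We also prove that every solution with finite Dirichlet integral converges at infinity, and we find the leading profile of the decaying ones. For a fast rotating disk we raise the size of the forces for which local uniqueness and axisymmetrization hold from $|\alpha|^{1/3}$ to $|\alpha|$, and we show that this order is optimal.

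\vspace{0.3cm}
\noindent{\bf Keywords}\, Navier-Stokes equations $\cdot$ planar exterior domains $\cdot$ rotating obstacle $\cdot$ large data $\cdot$ nonuniqueness

\vspace{0.3cm}
\noindent{\bf Mathematics Subject Classification}\, 35B40 $\cdot$ 35Q30 $\cdot$ 76D03 $\cdot$ 76D05

\section{Introduction}

Leray's method \cite{L} produces stationary viscous flows with finite Dirichlet integral in an exterior domain, whatever the size of the data. In two dimensions this integral does not control the velocity at infinity, and it is a central difficulty of the theory to decide whether such flows satisfy the condition imposed there. When the obstacle rotates, the far field oscillates in time, and this improves its decay. So far the effect has been exploited by perturbation arguments. In this paper we show that it also yields an a priori bound for the nonlinear problem, with no restriction on the data. For a disk we then determine how far the perturbative regime extends.

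Let $\Omega\subset\R^2$ be an exterior Lipschitz domain. After a change of scale the obstacle $\Omega^c\neq\emptyset$ lies in $\overline{B_1}$, where $B_R=\{|x|<R\}$. It rotates about the origin with speed $\alpha\neq0$. A flow which is stationary in the frame of the obstacle satisfies
\begin{equation}\tag{NS$_\alpha$}\label{NS}
\left\{\begin{aligned}
-\Delta u-\alpha\cR u+u\cdot\nabla u+\nabla p&=f\,,\quad {\rm div}\,u=0\,, && x\in\Omega\,,\\
u&=\alpha x^\bot\,, && x\in\partial\Omega\,,
\end{aligned}\right.
\end{equation}
where $x^\bot=(-x_2,x_1)$ and $\cR u=x^\bot\cdot\nabla u-u^\bot$. We speak of \emph{the disk} when $\Omega=\{|x|>1\}$. In that case $\alpha U$, with $U=x^\bot/|x|^2$, is a solution for $f=0$.

We denote by $v_n=\cP_nv$ the $n$th angular Fourier mode of a field $v=v_r{\bf e}_r+v_\theta\et$, taken on the polar components, and we put $\tilde v=\cQ_0v=v-v_0$. Following Gallagher, Higaki, and Maekawa \cite{GHM}, we take the force in
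\[
Y=\big\{f~\big|~\|f\|_Y:=\|f_0\|_{L^1(\R^2)}+\|\tilde f\|_{L^2(\R^2)}<\infty\big\}\,.
\]
For the disk, forces on $\Omega$ are extended by zero. The ${\bf e}_r$ component of $f_0$ is a gradient and may always be discarded.

We first review what is known. Hishida \cite{H} discovered that the rotation resolves the Stokes paradox and that decaying Stokes flows behave like a multiple of $U$. Higaki, Maekawa, and Nakahara \cite{HMN} solved \eqref{NS} for smooth obstacles when $|\alpha|$ is small and $f$ is small in weighted norms, and obtained the same profile. Hishida and Kyed \cite{HK} established this profile for any solution which is assumed to be $O(|x|^{-1})$ and small. For the disk, all speeds are treated in \cite{GHM}, where a locally unique solution is constructed if, for a small $\gamma$,
\begin{equation}\label{old}
\begin{aligned}
&\|f_0\|_{L^1}\le\gamma|\alpha|\,,\quad\|\tilde f\|_{L^2}\le\gamma|\alpha|^2 &&(0<|\alpha|<1)\,,\\
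&\|f\|_Y\le\gamma\quad(|\alpha|\ge1)\,,\qquad \|f\|_Y\le\gamma|\alpha|^{\frac13} &&(|\alpha|\gg1)\,.
\end{aligned}
\end{equation}
It is also proved there, through a boundary layer analysis, that for fixed $f$ the flow becomes axisymmetric in $L^\infty$ at the rate $|\alpha|^{-1/2}(\log|\alpha|)^{1/2}$. Hillairet and Wittwer \cite{HW} and Pan and Zhao \cite{PZ} construct flows near a fast rotation which are stationary in the laboratory frame; that is a different problem. In three dimensions, Galdi and Kyed \cite{GK} obtained the decay of large Leray solutions when the body translates as well as rotates. We know of no earlier result giving a solution of \eqref{NS} which vanishes at infinity for an arbitrary force, or for a noncircular obstacle and an arbitrary speed, even when $f=0$.

Our contributions are the following.

\medskip
\noindent(1) Existence for all obstacles, all $\alpha\ne0$, and all $f\in Y$.

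\noindent(2) The behavior at infinity of solutions with finite Dirichlet integral, of any size.

\noindent(3) The optimal size of $\|f\|_Y$ for the fast rotating disk.
\medskip

To state them we extend $u$ by $\alpha x^\bot$ inside the obstacle. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, and $b(u,v,w)=\langle u\cdot\nabla v,w\rangle$. Integrals are always taken first in $\theta$. A \emph{Leray solution} is a solenoidal $u\in H^1_{loc}(\R^2)$ with $\nabla u\in L^2$ and $u=\alpha x^\bot$ on $\Omega^c$ such that
\begin{equation}\label{weak}
\langle\nabla u,\nabla\phi\rangle+\alpha\langle u,\cR\phi\rangle+b(u,u,\phi)=\langle f,\phi\rangle\,,\qquad\phi\in C^\infty_{0,\sigma}(\Omega)\,.
\end{equation}
Neither an energy inequality nor a condition at infinity is required. We set
\[
\cE=\{v\in H^1_{loc}(\R^2)~|~{\rm div}\,v=0,\ \nabla v\in L^2,\ \tilde v\in L^2\}\,,\qquad
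\cE_0=\{v\in\cE~|~v=0\text{ on }\Omega^c\}\,,
\]
with the norm $\|v\|_\alpha=\|\nabla v\|+|\alpha|^{1/2}\|\tilde v\|$.

\begin{theorem}\label{thm1}
{\rm(i)} For every $\alpha\ne0$ and every $f\in Y$ there is a Leray solution $u\in\cE$, and $u(x)\to0$ uniformly as $|x|\to\infty$. For the disk, every solution $u\in\cE$ has the regularity obtained in \cite{GHM}: the field $v=u-\alpha U$ satisfies $v_0\in W^{1,\infty}(\Omega)$, $\tilde v\in H^1_0(\Omega)$, and $v\in L^\infty(\Omega)\cap W^{2,1}_{loc}(\overline\Omega)$.

\noindent{\rm(ii)} There is $\gamma=\gamma(\Omega)>0$ such that, if
\begin{equation}\label{small}
|\alpha|^{\frac12}+|\alpha|^{-\frac12}\|f_0\|_{L^1}+|\alpha|^{-1}\|\tilde f\|\le\gamma\,,
\end{equation}
then $u$ is the only Leray solution which tends to zero at infinity.
\end{theorem}

The proof rests on testing the equation with a cut-off version of $\cR^{-1}\tilde u$. Up to terms coming from the obstacle this gives
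\[
|\alpha|\,\|\tilde u\|\le C\big(\|\tilde f\|+\|\nabla u\|^2\big)\,,
\]
and the right-hand side does not contain $\|\tilde u\|$. The mean $u_0$ is a circular flow, and for such flows the Dirichlet integral does control the value at infinity. The separation of mean and oscillating parts is already used in \cite{GHM,HK}; the new point is this nonlinear bound. The next theorem shows that it reflects a property of all Leray solutions.

\begin{theorem}\label{thm2}
Let $\alpha\neq0$ and $f\in Y$, and let $u$ be any Leray solution.

\noindent{\rm(i)} There is $u_\infty\in\R^2$ such that $u-u_\infty\in\cE$ and $u(x)\to u_\infty$ uniformly as $|x|\to\infty$.

\noindent{\rm(ii)} If $u_\infty=0$ and $f=O(|x|^{-3-\delta})$ at infinity for some $\delta\in(0,1]$, then
\begin{equation}\label{profile}
u(x)=\frac{M}{4\pi}\frac{x^\bot}{|x|^2}+O(|x|^{-1-\delta})\,,\qquad
\alpha M=\|\nabla u\|^2_{L^2(\R^2)}-\langle f,u-\alpha x^\bot\rangle\,.
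\end{equation}
If moreover $f$ has compact support, then $\rot u=O(e^{-\kappa|x|})$ for all $\kappa<\sqrt{|\alpha|/2}$.
\end{theorem}

Thus, for the noslip problem, the profile of \cite{HMN,HK} holds without smallness and without an assumed decay rate. When $f=0$ we have $\alpha M>0$, so the decay is exactly of order $|x|^{-1}$.

We turn to the fast rotating disk. Let $v^{\rm lin}$ be the bounded circular solution of the Stokes system with force $f_0$ and zero boundary value; see \eqref{zero}. It does not depend on $\alpha$. We write
\begin{equation}\label{ansatz}
u=\alpha U+v^{\rm lin}+w\quad\text{in }\Omega\,,\qquad [w]:=\sum_{n\in\Z}\|r^{-1}\partial_rw_n\|\,.
\end{equation}

\begin{theorem}\label{thm3}
There are $\gamma,\gamma_1,C>0$ such that the following holds for the disk. If $|\alpha|\ge1$ and
\[
\|f\|_Y\le\gamma|\alpha|\,,
\]
then there is exactly one solution $u\in\cE$ with $[w]\le\gamma_1|\alpha|^{3/4}$, and
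\begin{align}
|\alpha|^{\frac23}\|\tilde w\|+|\alpha|^{\frac12}\|w\|_{L^\infty}+|\alpha|^{\frac13}\|\nabla\tilde w\|&\le C\|\tilde f\|\,,\label{est1}\\
|\alpha|^{\frac32}\|w_0\|_{L^\infty}+|\alpha|\,\|\nabla w_0\|_{L^\infty}&\le C\|\tilde f\|^2\,.\label{est2}
\end{align}
\end{theorem}

This replaces the exponent $\frac13$ in \eqref{old} by $1$, and it removes the logarithm from the rate of axisymmetrization with no further regularity of $f$. The flow $v^{\rm lin}$ may now be of order $|\alpha|$, so we include it in the linearized operator. We use the boundary layer thickness $|\alpha n|^{-1/3}$ and a coercive identity found in \cite{GHM}. In that paper, as in the resolvent estimates \cite{AH,CLWZ} for channel flows, the noslip condition is restored by means of Airy functions. Here we use instead a local estimate inside the layer, which tolerates a rough background flow.

Both conclusions of Theorem \ref{thm3} fail when $\gamma$ is replaced by a large constant.

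\begin{theorem}\label{thm4}
There is $C>0$ such that the following holds for the disk and every $\alpha\ne0$.

\noindent{\rm(i)} For each $\varepsilon>0$ there is $f$ with $\|f_0\|_{L^1}\le C\max(|\alpha|,|\alpha|^{1/2})$ and $\|\tilde f\|\le\varepsilon$ for which \eqref{NS} has two distinct solutions in $\cE$, both with $[w]\le\varepsilon$.

\noindent{\rm(ii)} There is $f$ with $\|f_0\|_{L^1}\le C|\alpha|$ and $\|\tilde f\|=1$ for which every solution $u\in\cE$ satisfies $\|\tilde u\|\ge1/C$.
\end{theorem}

In particular, uniqueness cannot be added to Theorem \ref{thm1} (i), and the order $|\alpha|^{1/2}$ allowed for $f_0$ in \eqref{small} is optimal as well. Part (i) starts from the neutral mode of a viscous vortex sheet, known from Tatsumi and Gotoh \cite{TG} and Drazin \cite{D}. Two questions remain open. Our examples are large only through $f_0$, so they do not show that the condition on $\tilde f$ alone is sharp. And for large $|\alpha|$ we do not prove uniqueness in the whole class $\cE$, even for $f=0$.

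Section \ref{sec.pre} collects the properties of angular modes and of $\cE$. Section \ref{sec.lin} contains the linear estimates, and Section \ref{sec.non} the proofs of the four theorems. The neutral mode is constructed in the appendix.

\section{Preliminaries}\label{sec.pre}

We fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\eta_R(x)=\eta(|x|/R)$. The notation $g_n$, $\tilde g$ is also used for scalar functions.

\subsection{Angular modes}

Distinct modes are orthogonal on every circle $|x|=r$, and so are their gradients. We have $\cR v_n=inv_n$, and hence $|\nabla v_n|\ge(|n|-1)|v_n|/r$.

Let $v\in H^1_{loc}(\R^2)$ be solenoidal with $\nabla v\in L^2$. Its flux through circles is zero, so $v_0=h(r)\et$. We call such a field \emph{circular}. Since $|\nabla v_0|^2=|h'|^2+|h/r|^2$ and $|h(r)|^2\le2\int_r^\infty|hh'|\dd s$,
\begin{equation}\label{circ}
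\|v_0\|_{L^\infty}\le C\|\nabla v_0\|\,,\qquad\lim_{|x|\to\infty}v_0(x)=0\,.
\end{equation}
Moreover $\tilde v=\nabla^\bot\psi$, where $\nabla^\bot=(-\partial_2,\partial_1)$ and $\psi$ has mean zero on circles. As $\partial_\theta\psi=-rv_r$,
\begin{equation}\label{wirt}
\int_0^{2\pi}|\psi|^2\dd\theta\le r^2\int_0^{2\pi}|v_r|^2\dd\theta\,.
\end{equation}
Note also that $\cR\nabla^\bot=\nabla^\bot\partial_\theta$.

Outside the unit disk, the Stokes system for a circular field $h\et$ with force $g(r)\et$ reads $-(r^{-1}(rh)')'=g$, $h(1)=0$. If $|g|_1:=\int_1^\infty|g|\,r\dd r<\infty$, its only bounded solution is
\begin{equation}\label{zero}
h(r)=\frac1r\int_1^rs\,\sigma(s)\dd s\,,\qquad\sigma(r)=\int_r^\infty g\dd s\,.
\end{equation}
The choice $g=f_0\cdot\et$ defines $v^{\rm lin}$. With
\[
d(r):=1-r^{-2}
\]
we read off
\begin{equation}\label{zerob}
|\sigma|\le|g|_1/r\,,\qquad|h|\le|g|_1\,d\,,\qquad|(h/r)'|\le3|g|_1/r^2\,.
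\end{equation}
Since $\int_1^\infty|\sigma|\dd r\le|g|_1$, we also have $\sigma\in L^2(r\dd r)$, and then $\nabla(h\et)\in L^2$ by Hardy's inequality.

Let $B(v,w)=\frac12(v\cdot\nabla w+w\cdot\nabla v)$. For the disk and $v,w\in\cE_0$, the angular component of $-\cP_0B(v,w)$ is
\[
g=-r^{-2}(r^2\tau)'\,,\qquad\tau=\tfrac12(v_r\tilde w_\theta+w_r\tilde v_\theta)_0\,.
\]
Only $\tilde v$ and $\tilde w$ contribute to it, so $|g|_1\le\|\tilde v\|\|\nabla\tilde w\|+\|\tilde w\|\|\nabla\tilde v\|$. For this $g$ the solution is $h=-r\int_r^\infty\tau\frac{\dd s}s+\frac1r\int_1^\infty\tau\frac{\dd s}s$. Therefore, again by Hardy's inequality,
\begin{equation}\label{stress}
\|h\|_{L^\infty}\le C\|\tau\|_{L^1(\Omega)}\,,\qquad\|\nabla(h\et)\|\le C\|\tau\|\,.
\end{equation}

\subsection{The class $\cE$}

\begin{lemma}\label{lem.tri}
For $u,v,w\in\cE$ and $f\in Y$,
\begin{align}
|b(u,v,w)|&\le C\|\nabla v\|\big(\|\tilde u\|\|\nabla w\|+\|\nabla u\|\|\tilde w\|\big)\,,\label{tri}\\
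|\langle f,v\rangle|&\le C\|f_0\|_{L^1}\|\nabla v\|+|\langle\tilde f,\tilde v\rangle|\,.\label{pair}
\end{align}
\end{lemma}

\begin{proof}
Split each argument of $b$ into its mean and oscillating parts. The terms with exactly one oscillating argument have zero angular mean. Also $u_0\cdot\nabla v_0$ is parallel to ${\bf e}_r$, hence orthogonal to $w_0$. Thus
\[
b(u,v,w)=b(\tilde u,v,\tilde w)+b(u_0,\tilde v,\tilde w)+b(\tilde u,\tilde v,w_0)\,.
\]
The first term is estimated by $\|\tilde u\|_{L^4}^2\le C\|\tilde u\|\|\nabla u\|$, the same bound for $w$, and Young's inequality. The other two terms, and \eqref{pair}, are estimated by \eqref{circ}.
\end{proof}

\begin{lemma}\label{lem.cut}
For $v\in\cE$ with $\tilde v=\nabla^\bot\psi$ and $R\ge1$, let $v^{(R)}=\eta_Rv_0+\nabla^\bot(\eta_R\psi)$. As $R\to\infty$,
\[
v^{(R)}\to v\ \text{ in }\cE\,,\qquad\langle v,\cR v^{(R)}\rangle\to0\,.
\]
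Moreover $b(u,v,v)=0$ for $u,v\in\cE$, and a Leray solution $u\in\cE$ satisfies \eqref{weak} for all $\phi\in\cE_0$ with $\cR\phi\in L^2$.
\end{lemma}

\begin{proof}
The first convergence follows from $v_0/r\in L^2$ and \eqref{wirt}. Since $\eta_R$ is radial,
\[
\langle v,\cR v^{(R)}\rangle=\int\nabla\psi\cdot\nabla(\eta_R\partial_\theta\psi)\dd x=-\int r(\partial_r\eta_R)\,\tilde v_\theta v_r\dd x\to0\,.
\]
By \eqref{tri}, $b(u,v,v)=\lim b(u,v^{(R)},v^{(R)})=0$. If $\phi\in\cE_0$, then $\phi^{(R)}$ is an $H^1$ limit of fields in $C^\infty_{0,\sigma}(\Omega\cap B_{3R})$, because this domain is Lipschitz. So $\phi^{(R)}$ is admissible in \eqref{weak}. If $\cR\phi\in L^2$, then $\cR\phi^{(R)}\to\cR\phi$ in $L^2$, and we pass to the limit by Lemma \ref{lem.tri}.
\end{proof}

The next lemma provides the test field which controls $\|\tilde v\|$. We shall use the Poincar\'e inequality $\|v\|_{L^2(B_L)}\le C_L\|\nabla v\|$ for $v\in\cE_0$.

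\begin{lemma}\label{lem.T}
For $v\in\cE_0$ let $\cT v=\nabla^\bot\big((1-\eta_1)\partial_\theta^{-1}\psi\big)$, where $\partial_\theta^{-1}$ is the primitive with mean zero. Then $\cT v\in\cE_0$, $\cP_0\cT v=0$, $\cR\cT v\in L^2$, and
\[
\|\cT v\|\le C\|\tilde v\|\,,\qquad\|\nabla\cT v\|\le C\|\nabla v\|\,,\qquad\langle v,\cR\cT v\rangle\ge\|\tilde v\|^2-C\|\nabla v\|^2\,,
\]
with $C=C(\Omega)$. If $v$ vanishes outside $B_R$, so does $\cT v$.
\end{lemma}

\begin{proof}
We have
\[
\cT v=(1-\eta_1)\sum_{n\ne0}\frac{v_n}{in}-(\partial_\theta^{-1}\psi)\nabla^\bot\eta_1\,,\qquad
\cR\cT v=(1-\eta_1)\tilde v-\psi\nabla^\bot\eta_1\,.
\]
All claims follow from the orthogonality of the modes, \eqref{wirt}, and the Poincar\'e inequality in $B_2$.
\end{proof}

\section{Analysis of the linearized system}\label{sec.lin}

\subsection{A weighted estimate in the plane}

The following estimate of Agmon type will be applied to the vorticity.

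\begin{lemma}\label{lem.agmon}
Let $0<\kappa<\sqrt{|\alpha|/2}$, and let $\varphi$ be a bounded radial function with $|\nabla\varphi|\le\kappa$. Suppose that $\xi\in H^1(\R^2)$, $\xi_0=0$, and $-\Delta\xi-\alpha\partial_\theta\xi=A+\rot H$ with $A,H\in L^2$. Then
\[
\|e^\varphi\xi\|+\|e^\varphi\nabla\xi\|\le C(\alpha,\kappa)\big(\|e^\varphi A\|+\|e^\varphi H\|\big)\,.
\]
\end{lemma}

\begin{proof}
Put $z=e^\varphi\xi_n$ and test the equation with $e^{2\varphi}\overline{\xi_n}$. The left-hand side becomes
\[
Q=\|\nabla z\|^2-\|z\nabla\varphi\|^2+2i\,\Im\langle\nabla\varphi\cdot\nabla z,z\rangle-i\alpha n\|z\|^2\,.
\]
Thus $\Re Q\ge\|\nabla z\|^2-\kappa^2\|z\|^2$ and $|\Im Q|\ge(|\alpha|-\kappa^2)\|z\|^2-\|\nabla z\|^2$. The sum of these inequalities bounds $(|\alpha|-2\kappa^2)\|z\|^2$, and therefore $\|z\|_{H^1}^2\le C|Q|$. By the equation, $|Q|\le C(\|e^\varphi A_n\|+\|e^\varphi H_n\|)\|z\|_{H^1}$. It remains to sum over $n\ne0$.
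\end{proof}

\subsection{Linearization around a circular flow}

In the rest of this section $\Omega=\{|x|>1\}$, and $\alpha>0$; the other sign follows by reflection. Let $u_*=\alpha U+h\et=k(r)x^\bot$, and set
\[
W=\alpha-k=\alpha d-h/r\,,\qquad\sigma=\rot u_*=2k+rk'\,.
\]
The linearized problem is
\begin{equation}\label{lin}
\cL w+\nabla q=F\,,\quad{\rm div}\,w=0\ \text{ in }\Omega\,,\qquad w=0\ \text{ on }\partial\Omega\,,
\end{equation}
where $\cL w=-\Delta w-\alpha\cR w+u_*\cdot\nabla w+w\cdot\nabla u_*$. We consider a single mode $n\ne0$, and take norms in $L^2(r\dd r)$, omitting the factor $2\pi$. We write $w=\nabla^\bot(\psi(r)e^{in\theta})$, so that
\[
w_r=-\frac{in}r\psi\,,\qquad w_\theta=\psi'\,,\qquad\omega:=\rot w=\Delta_n\psi:=\psi''+\frac{\psi'}r-\frac{n^2}{r^2}\psi\,.
\]
Here and below the factor $e^{in\theta}$ is understood, also when $\nabla$ is applied. From $|\psi(s)|^2\le2\int_s^\infty|\psi\psi'|\dd r$ we get
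\begin{equation}\label{psisup}
|\psi(s)|^2\le|n|^{-1}\|w\|^2_{L^2(r>s)}\,.
\end{equation}
On this mode $\cL w=-\Delta w-inWw+2kw^\bot+rk'w_r\et$. Since $w^\bot\cdot\bar w=-\frac{in}r(|\psi|^2)'$, for solenoidal $w\in H^1_0$ we find
\begin{align}
\Re\langle\cL w,w\rangle&\ge\|\nabla w\|^2-\frac12\int_1^\infty r|k'|\,|w|^2\,r\dd r\,,\label{re}\\
-\frac1n\Im\langle\cL w,w\rangle&=\int_1^\infty W|w|^2\,r\dd r-\int_1^\infty\Big(k'+\frac{\sigma'}2\Big)|\psi|^2\dd r\,.\label{im}
\end{align}
For $h=0$, \eqref{im} is the coercive identity of \cite{GHM}. Taking the rotation of \eqref{lin} gives
\begin{equation}\label{vort}
-\Delta_n\omega-inW\omega-\frac{in}r\sigma'\psi=\rot F\,.
\end{equation}
Weak solutions $w\in H^1_0$ of \eqref{lin} with $F\in L^2$ belong to $H^2$, by the regularity theory of the Stokes operator \cite{Ga}.

\subsection{Estimates in the fast rotation case}

For $n\ne0$ let $\beta=\beta_n=(\alpha|n|)^{1/3}$ and
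\[
N_n(w)=\beta^2\|w\|+\beta\|\nabla w\|+|n|\,\|r^{-1}\partial_rw\|+\big(\beta^{\frac52}+\alpha^{\frac34}|n|\big)\big(\|\sqrt d\,w\|+\|\psi\|_{L^\infty}\big)\,.
\]

\begin{proposition}\label{prop.lin}
There are $\gamma,C>0$ with the following property. Let $\alpha\ge1$, and let $h$ be given by \eqref{zero} with $g$ real and $|g|_1\le\gamma\alpha$. For $n\ne0$ and $F\in\cP_nL^2$, problem \eqref{lin} has a unique solution $w\in\cP_nH^2$, and $N_n(w)\le C\|F\|$.
\end{proposition}

\begin{proof}
Let $\mathbb A$ be the Stokes operator. It is self-adjoint, so $\mathbb A-i\alpha n$ is invertible. The remaining terms of $\cL$ have order at most one and bounded coefficients tending to zero at infinity, so they are relatively compact. By the Fredholm alternative it suffices to prove the estimate.

We assume $\gamma\le\frac15$; the constants below do not depend on $\gamma$. By \eqref{zerob},
\begin{equation}\label{Wb}
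\tfrac12\alpha d\le W\le2\alpha d\,,\qquad r|W'|=r|k'|\le4\alpha\,.
\end{equation}
Put $P=\|\psi\|_{L^\infty}$. In \eqref{im} we have $-k'-\frac12\sigma'=2\alpha r^{-3}-(h/r)'+\frac12g$. The first term is positive, and the other two have norm at most $4\gamma\alpha$ in $L^1(\dd r)$. Hence
\begin{equation}\label{coer}
\|\sqrt d\,w\|^2\le2\beta^{-3}\|F\|\|w\|+8\gamma P^2\,.
\end{equation}

\medskip
\noindent{\bf The modes $|n|\ge6\sqrt\alpha$.} By \eqref{re} and \eqref{Wb},
\[
\tfrac14n^2\|w/r\|^2\le\|\nabla w\|^2\le\|F\|\|w\|+2\alpha\|w\|^2\,.
\]
Since $\|w\|^2=\|w/r\|^2+\|\sqrt d\,w\|^2$, we obtain from \eqref{coer} and \eqref{psisup} that
\[
\|w\|^2\le4m\|F\|\|w\|+\Big(\frac{8\alpha}{n^2}+\frac{8\gamma}{|n|}\Big)\|w\|^2\,,\qquad m:=n^{-2}+\beta^{-3}\,.
\]
The bracket is at most $\frac12$, and $\alpha m\le2$. Consequently
\[
\|w\|\le Cm\|F\|\,,\qquad\|\nabla w\|\le Cm^{\frac12}\|F\|\,.
\]
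In this range $m\le2\alpha^{-1/2}|n|^{-1}\le2\beta^{-2}$ and $\beta^{5/2}\le\alpha^{3/4}|n|$. By \eqref{psisup} and \eqref{coer}, $P^2+\|\sqrt d\,w\|^2\le C\alpha^{-3/2}n^{-2}\|F\|^2$. This bounds every term of $N_n$ except the third.

If $|n|\le\alpha$, then $m\le2n^{-2}$, and the third term is bounded too. If $|n|>\alpha$, then $\|w\|_{H^1}\le C\alpha^{-1}\|F\|$. Therefore
\[
\|\mathbb Aw\|\le\|(\mathbb A-i\alpha n)w\|\le\|F\|+C\alpha\|w\|_{H^1}\le C\|F\|\,,
\]
and $|n|\|r^{-1}\partial_rw\|\le C\|w\|_{H^2}\le C(\|\mathbb Aw\|+\|w\|)\le C\|F\|$.

\medskip
\noindent{\bf The modes $|n|<6\sqrt\alpha$.} Now $|n|\le4\beta$. We set
\begin{gather*}
I=(1,1+\beta^{-1})\,,\qquad\chi=\min\{1,\beta(r-1)\}\,,\\
E=\|\sqrt d\,w\|+\beta^{-\frac52}\|F\|\,,\qquad D=\|\nabla\omega\|+\beta\|\omega\|\,.
\end{gather*}

\noindent\emph{Step 1: the boundary layer.} Let $\Psi(y)=\psi(1+y/\beta)$ for $0<y<1$. On $I$ we have $|nW|\le C\beta^2$. Dividing \eqref{vort} by $\beta^4$ we get
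\[
\Psi''''=(a_3\Psi'')'+a_2\Psi''+a_1\Psi'+a_0\Psi+\beta^{-3}(F_1'+F_2)\,.
\]
Here $a_1,a_2,a_3$ are uniformly bounded and $|F_1|+|F_2|\le C|F|$. The coefficient $a_0$ is uniformly bounded in $L^1(0,1)$, because $|n|\beta^{-4}\int_0^1|g|\dd y\le\gamma$. Thus $\Psi''''=A_1'+A_2$ with
\[
\|A_1\|_{L^2(0,1)}+\|A_2\|_{L^1(0,1)}\le C\big(\|\Psi\|_{H^2(0,1)}+\beta^{-\frac52}\|F\|\big)\,.
\]
The function $\Psi'''-A_1-\int_0^yA_2$ is constant. Testing it with a fixed bump function shows that it obeys the same bound, and hence so does $\|\Psi\|_{H^3(0,1)}$.

On functions vanishing at $y=0$, the quantity $\|\sqrt y\,\Psi'\|_{L^2(0,1)}$ is a norm. Since $H^3(0,1)$ is compactly embedded in $H^2(0,1)$, Ehrling's lemma gives
\[
\|\Psi\|_{H^2}\le\epsilon\|\Psi\|_{H^3}+C_\epsilon\|\sqrt y\,\Psi'\|_{L^2}\,.
\]
Moreover $\|\sqrt y\,\Psi'\|_{L^2}^2=\int_I(r-1)|\psi'|^2\dd r\le CE^2$. Therefore $\|\Psi\|_{H^3(0,1)}\le CE$. We scale back, and use $d\ge c/\beta$ outside $I$:
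\begin{equation}\label{layer}
\|w\|\le C\beta^{\frac12}E\,,\qquad\beta\|\omega\|_{L^2(I)}+\|\nabla\omega\|_{L^2(I)}\le C\beta^{\frac52}E\,.
\end{equation}
Inserting the first bound in \eqref{coer} yields
\begin{equation}\label{EP}
E\le C\big(\beta^{-\frac52}\|F\|+\sqrt\gamma\,P\big)\,.
\end{equation}

\noindent\emph{Step 2: the vorticity.} Test \eqref{vort} with $\chi\bar\omega\in H^1_0$. By \eqref{layer}, the first two terms give
\[
\|\nabla\omega\|^2-in\int_1^\infty W|\omega|^2r\dd r+O(\beta^5E^2)\,.
\]
Since $\|\omega\|_{L^\infty}\le C\beta^{-1/2}D$, the third term is at most $C\gamma\beta^{5/2}PD$. The right-hand side is at most $C\|F\|D$. In addition $\beta^2\|\omega\|^2\le C\beta^3\|\sqrt d\,\omega\|^2+C\beta^5E^2$. Taking real and imaginary parts, we find $D^2\le C\beta^5E^2+C\beta^{5/2}(E+\gamma P)D$, that is,
\begin{equation}\label{DP}
D\le C\beta^{\frac52}(E+\gamma P)\,.
\end{equation}

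\noindent\emph{Step 3: the streamfunction.} For $s\ge2$, \eqref{psisup} gives $|\psi(s)|\le CE$. Let $1<s<2$. The Dirichlet Green function of $-\Delta_n$ on $(1,2)$ with pole $s$ is
\[
\cG(r)=\frac{\sinh\big(|n|\log\min(r,s)\big)\,\sinh\big(|n|\log(2/\max(r,s))\big)}{|n|\sinh(|n|\log2)}\,.
\]
It satisfies $0\le\cG\le\min(r-1,|n|^{-1})$ and $|\cG'|\le1$, and we have
\[
|\psi(s)|\le|\psi(2)|+\Big|\int_1^2\cG\omega\,r\dd r\Big|\,.
\]
First, $|\int(1-\chi)\cG\omega\,r\dd r|\le C\beta^{-3/2}\|\omega\|\le C\beta^{-5/2}D$. For the remaining part we test \eqref{vort} with $\varphi=\chi\cG/W$, extended by zero. By \eqref{Wb},
\[
|\varphi|\le\frac C\alpha\,,\qquad|\varphi'|+|n\varphi|\le\frac C\alpha\min\Big(\beta,\frac1{r-1}\Big)\,,
\]
so that $\|\nabla\varphi\|\le C\alpha^{-1}\beta^{1/2}$. It follows that
\[
|n|\,\Big|\int_1^2\chi\cG\omega\,r\dd r\Big|\le C\alpha^{-1}\beta^{\frac12}(D+\|F\|)+C|n|\gamma P\,.
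\]
Together with \eqref{DP} these bounds give $P\le C(E+\gamma P)$.

For small $\gamma$ we conclude from \eqref{EP} and \eqref{DP} that $E+P\le C\beta^{-5/2}\|F\|$ and $D\le C\|F\|$. The estimate of $N_n$ now follows from \eqref{layer}, since $\|\nabla w\|=\|\omega\|$, $|n|\le4\beta$, and $\alpha^{3/4}|n|\le C\beta^{5/2}$.
\end{proof}

The smallness of $\gamma$ cannot be dispensed with. The following result is proved in the appendix.

\begin{proposition}\label{prop.neutral}
There is $C>0$ such that for every $\alpha>0$ one can find $n\ge2$ and a real $h\in C_0^\infty((1,\infty))$ with $\|\Delta(h\et)\|_{L^1}\le C\max(\alpha,\alpha^{1/2})$ for which \eqref{lin} with $F=0$ has a nonzero solution in $\cP_nH^2$.
\end{proposition}

\section{The nonlinear problem}\label{sec.non}

\subsection{Proof of Theorem \ref{thm1}}

We use Theorem \ref{thm2} (i), whose proof in the next subsection is independent of this one. Since $\cE$ contains no nonzero constant, it shows that a Leray solution tends to zero if and only if it belongs to $\cE$.

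\medskip
\noindent\emph{A priori estimates.} Let $a$ be a smooth solenoidal field supported in $\overline{B_2}$, equal to $\alpha x^\bot$ on $\Omega^c$, and such that
\begin{equation}\label{hopf}
|b(v,a,v)|\le\tfrac12\|\nabla v\|^2\,,\qquad v\in\cE_0\,.
\end{equation}
This is the Leray-Hopf extension; see \cite[Chapters III and IX]{Ga}. One takes $a=\nabla^\bot(\chi_\epsilon\alpha|x|^2/2)$ with Hopf's cut-off $\chi_\epsilon$, for which $|a|\le C\epsilon/{\rm dist}(x,\partial\Omega)$ in $\Omega$, and applies Hardy's inequality to $b(v,a,v)=-b(v,v,a)$.

For $u=a+v$, equation \eqref{weak} reads
\begin{equation}\label{weakv}
\langle\nabla v,\nabla\phi\rangle+\alpha\langle v,\cR\phi\rangle+b(a+v,v,\phi)+b(v,a,\phi)=\langle F,\phi\rangle\,,
\end{equation}
where $F=f+\Delta a+\alpha\cR a-a\cdot\nabla a\in Y$. Let $v$ be either a solution in $\cE_0$, or a solenoidal solution in $H^1_0(\Omega\cap B_R)$, $R>2$, of the same problem in $\Omega\cap B_R$, extended by zero. Put $D=\|\nabla v\|$ and $N=\|\tilde v\|$. We take $\phi=v$; in the first case this means $\phi=v^{(R)}$ and Lemma \ref{lem.cut}. By \eqref{hopf} and \eqref{pair},
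\begin{equation}\label{E1}
D^2\le C\|F_0\|_{L^1}D+2|\langle\tilde F,\tilde v\rangle|\,.
\end{equation}
Next we take $\phi=\cT v$, which is admissible in both cases. Lemmas \ref{lem.tri} and \ref{lem.T} give $|b(v,v,\cT v)|\le CD^2N$. The terms containing $a$ are bounded by the Poincar\'e inequality. With $\Lambda^2=1+|\alpha|+\|a\|_{W^{1,\infty}}$ we get
\[
|\alpha|N^2\le C\Lambda^2D^2+C(D^2+\|\tilde F\|)N\,,
\]
and hence
\begin{equation}\label{E2}
|\alpha|N\le C_1\big(D^2+\|\tilde F\|+\Lambda|\alpha|^{\frac12}D\big)\,,\qquad C_1=C_1(\Omega)\,.
\end{equation}

\noindent\emph{Existence.} Choose $L$ so large that $\|\tilde F\|_{L^2(|x|>L)}\le|\alpha|/(4C_1)$. Then
\[
2|\langle\tilde F,\tilde v\rangle|\le2C_L\|\tilde F\|D+\frac{|\alpha|N}{2C_1}\le2C_L\|\tilde F\|D+\frac12\big(D^2+\|\tilde F\|+\Lambda|\alpha|^{\frac12}D\big)\,.
\]
Now \eqref{E1} bounds $D$ and \eqref{E2} bounds $N$, independently of $R$. In each $\Omega\cap B_R$ a solution exists by the Galerkin method, thanks to \eqref{hopf} and $\langle v,\cR v\rangle=0$. As $R\to\infty$, a subsequence converges weakly in $\cE_0$ and strongly in $L^4_{loc}$. The limit solves \eqref{weakv}, so $a+v\in\cE$ is a Leray solution.

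\medskip
\noindent\emph{Regularity for the disk.} Let $u\in\cE$ be a solution and $v=u-\alpha U$. The field $\tilde v$ solves the Stokes system with zero boundary value and a force in $L^{3/2}_{loc}(\overline\Omega)$. It therefore belongs to $W^{2,3/2}_{loc}(\overline\Omega)$. It is thus continuous, and it is bounded because it tends to zero. The mean $v_0$ is given by \eqref{zero} with $g=(f-\tilde u\cdot\nabla\tilde u)_0\cdot\et$, and $|g|_1<\infty$. So $v_0\in W^{1,\infty}\cap W^{2,1}_{loc}$. This proves (i).

\medskip
\noindent\emph{Uniqueness.} Assume \eqref{small}. For small $\gamma$ the circular field $a=\alpha\eta_1x^\bot$ satisfies \eqref{hopf}. With this choice $\tilde F=\tilde f$, $\|F_0\|_{L^1}\le C\gamma|\alpha|^{1/2}$, and $\Lambda\le C$. For any solution $u=a+v\in\cE$, \eqref{E1} and \eqref{E2} become
\[
D^2\le C\gamma|\alpha|^{\frac12}D+2\gamma|\alpha|N\,,\qquad|\alpha|N\le C\big(D^2+\gamma|\alpha|+|\alpha|^{\frac12}D\big)\,.
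\]
For small $\gamma$ it follows that $D\le C\gamma|\alpha|^{1/2}$ and $N\le C\gamma$. Hence $\|u\|_\alpha\le C\gamma|\alpha|^{1/2}$.

Let $z=u-u'\in\cE_0$ be the difference of two solutions. By \eqref{tri},
\[
\big|\langle\nabla z,\nabla\phi\rangle+\alpha\langle z,\cR\phi\rangle\big|=|b(u',z,\phi)+b(z,u,\phi)|\le C\gamma\|z\|_\alpha\|\phi\|_\alpha\,.
\]
Taking $\phi=z^{(R)}$ and $R\to\infty$ gives $\|\nabla z\|^2\le C\gamma\|z\|_\alpha^2$. Taking $\phi=\cT z$ gives $|\alpha|\|\tilde z\|^2\le C\|\nabla z\|^2+C\gamma\|z\|_\alpha^2$. Thus $z=0$ if $\gamma$ is small. \qed

\subsection{Proof of Theorem \ref{thm2}}

\noindent\emph{Step 1: the oscillating part.} Let $\varrho$ be a radial mollifier supported in $B_1$. Convolution with $\varrho$ commutes with $\cR$ and $\cQ_0$. The field $z=\varrho*\tilde u$ is Lipschitz, and $\tilde u-z\in L^2$. The Poincar\'e inequality on a chain of dyadic balls gives
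\[
|z(x)|+\|u\|_{L^2(x+B_1)}\le C\log(2+|x|)\,.
\]
The distribution $\rot\cQ_0(-\Delta u-\alpha\cR u+u\cdot\nabla u-f)$ on $\R^2$ is supported in $\overline{B_1}$ and annihilates radial functions. Its mollification has integral zero, and so equals $\rot G_1$ for some $G_1\in C_0^\infty$. Thus
\[
\alpha\,\rot\cR z=\rot G\,,\qquad G:=\cQ_0\big(\varrho*(-\Delta u+u\cdot\nabla u)\big)-\varrho*\tilde f-G_1\,.
\]
We have
\begin{equation}\label{moll}
|\varrho*(u\cdot\nabla u)(x)|\le C\|u\|_{L^2(x+B_1)}\|\nabla u\|_{L^2(x+B_1)}\,,
\end{equation}
and the last factor is square integrable in $x$. Hence $G\in L^2((1+|x|)^{-1}\dd x)$. The weight belongs to the Muckenhoupt class $A_2$, so the Helmholtz projection $\mathbb P$ of $\R^2$ is bounded on this space.

The field $\alpha\cR z-\mathbb PG$ is solenoidal and irrotational, hence harmonic, and it belongs to $L^2((1+|x|)^{-3}\dd x)$. By the mean value property it is $O(|x|^{1/2})$, and so it is constant. We write this constant as $-\alpha u_\infty^\bot=\alpha\cR u_\infty$. Then
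\begin{equation}\label{RzG}
\alpha\cR(z-u_\infty)=\mathbb PG\,.
\end{equation}
Since $\cP_0(z-u_\infty)=0$, this implies $\int_1^\infty\sup_\theta|z-u_\infty|^2\dd r<\infty$. As $z$ is Lipschitz, it is bounded. By \eqref{circ} we now have $u\in L^\infty+L^2$, so \eqref{moll} gives $G\in L^2$. Then \eqref{RzG} shows that $z-u_\infty\in L^2$. Hence $u-u_\infty\in\cE$.

\medskip
\noindent\emph{Step 2: uniform convergence.} We use an enstrophy estimate in the manner of Gilbarg and Weinberger \cite{GW}. Let $\omega=\rot u$ and $g=f_0\cdot\et$, and let $\sigma\in L^2\cap L^\infty(|x|>1)$ be as in \eqref{zero}. In $|x|>1$ the function $\zeta=\omega-\sigma\in L^2$ satisfies
\[
-\Delta\zeta-\alpha\partial_\theta\zeta+{\rm div}(u\zeta)=\rot H\,,\qquad H=\tilde f-\sigma u^\bot\in L^2\,.
\]
Since $u\in L^q_{loc}$ for all $q<\infty$, elliptic regularity gives first $\zeta\in W^{1,3/2}_{loc}$ and then $\zeta\in H^1_{loc}$. Test with $\chi^2\zeta$, where $\chi=\eta_R-\eta_2$ and $R\ge4$. The term $\partial_\theta\zeta$ drops out. As $u\in L^\infty+L^4$,
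\[
\|\nabla(\chi\zeta)\|^2\le C\|\zeta\|^2+C\int|u||\zeta||\chi\zeta|\dd x+C\|H\|\big(\|\nabla(\chi\zeta)\|+\|\zeta\|\big)\le C\big(1+\|\nabla(\chi\zeta)\|\big)\,,
\]
uniformly in $R$. Hence $\tilde\omega=\tilde\zeta\in H^1(|x|>4)$. From $\Delta\tilde u=\nabla^\bot\tilde\omega$ we get $\tilde u-u_\infty\in H^2(|x|>5)$, so this field tends to zero uniformly. Together with \eqref{circ} this proves (i).

\medskip
\noindent\emph{Step 3: decay of the vorticity.} Assume the hypotheses of (ii). Since $u\cdot\nabla u=\omega u^\bot+\frac12\nabla|u|^2$, the angular mean of the $\et$ component of \eqref{NS} is
\begin{equation}\label{mean}
\omega_0'=(u_r\tilde\omega)_0-g\,,\qquad r>1\,.
\end{equation}
We insert this in the equation for $\tilde\omega$. For large $L$, the function $\xi=(1-\eta_L)\tilde\omega\in H^1(\R^2)$ then satisfies
\[
-\Delta\xi-\alpha\partial_\theta\xi=-\cQ_0(u\cdot\nabla\xi)-u_r(u_r\xi)_0+(1-\eta_L)u_rg+\rot\big((1-\eta_L)\tilde f\big)+A_L\,,
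\]
where $A_L\in L^2$ has compact support. Fix $0<\kappa<\sqrt{|\alpha|/2}$ and $2<s<2+\delta$, and apply Lemma \ref{lem.agmon} with $\varphi=\min\{j,s\log(s/\kappa+r)\}$. Because $u\to0$, the first two terms on the right are absorbed when $L$ is large, independently of $j$. Letting $j\to\infty$ we obtain
\begin{equation}\label{wdecay}
|x|^s\tilde\omega\in H^1(|x|>2L)\,.
\end{equation}

If $f$ has compact support we take $\varphi=\min\{j,\kappa r\}$ instead. Using also \eqref{mean} and $\omega_0\in L^2$, we find $e^{\kappa|x|}\omega\in L^2$ for all $\kappa<\sqrt{|\alpha|/2}$. Far from the origin $\omega$ solves $-\Delta\omega+(u-\alpha x^\bot)\cdot\nabla\omega=0$, with a drift of order $|x|$. The local maximum estimate on a ball of radius $1/|x|$ gives $|\omega(x)|\le C|x|\,\|\omega\|_{L^2(x+B_1)}$. The asserted exponential decay follows.

\medskip
\noindent\emph{Step 4: the profile.} By \eqref{wdecay}, $(1+|y|)\tilde\omega\in L^1(\R^2)$. Also $\int\tilde\omega=0$ and $|U(x-y)-U(x)|=|y|/(|x||x-y|)$. The Biot-Savart law therefore gives
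\[
|\tilde u(x)|\le\frac1{2\pi}\int\frac{|y|\,|\tilde\omega(y)|}{|x|\,|x-y|}\dd y\,.
\]
The region $|x-y|\ge|x|/2$ contributes $O(|x|^{-2})$. The remaining region contributes at most
\[
C\|\tilde\omega\|_{L^4(x+B_1)}+C(\log|x|)^{\frac12}\|\tilde\omega\|_{L^2(|y|>|x|/2)}=O(|x|^{-2})\,.
\]
Thus $\tilde u=O(|x|^{-2})$. Integrating \eqref{mean} from infinity and using \eqref{wdecay}, we get $\omega_0=O(r^{-2-\delta})$. Since $u_0=r^{-1}\int_0^rt\omega_0\dd t\,\et$, the expansion in \eqref{profile} holds with $M=2\int\omega_0\dd x$.

Finally take $\phi=u^{(R')}-\alpha\eta_Rx^\bot$ in \eqref{weak} and let $R'\to\infty$. By Lemma \ref{lem.cut},
\[
\|\nabla u\|^2-\alpha\int\omega_0\,(2\eta_R+r\partial_r\eta_R)\dd x+\alpha\int u_r\tilde u_\theta\,r\partial_r\eta_R\dd x=\langle f,u-\alpha\eta_Rx^\bot\rangle\,.
\]
Letting $R\to\infty$ gives the formula for $\alpha M$. \qed

\subsection{Proof of Theorem \ref{thm3}}

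We may assume $\alpha\ge1$. Let $u_*=\alpha U+v^{\rm lin}$, to which Proposition \ref{prop.lin} applies. Denote by $\cS$ the solution operator of \eqref{lin}. It is given by that proposition on the modes $n\ne0$. On the mode $0$, where $\cL$ equals $-\Delta$ up to a gradient, it is given by \eqref{zero}. With the notation \eqref{ansatz} we must solve
\begin{equation}\label{fix}
w=\cS\tilde f-\cS B(w,w)\,.
\end{equation}
We work in the Banach space $Z$ of those $w\in\cE_0$ for which
\[
\|w\|_Z^2:=\alpha\|\nabla w_0\|^2+\sum_{n\ne0}N_n(w_n)^2<\infty\,.
\]
By Proposition \ref{prop.lin}, $\|\cS\tilde F\|_Z\le C\|\tilde F\|$.

\medskip
\noindent\emph{Bilinear estimates.} Splitting the sum at $|n|=\sqrt\alpha$ shows that $\sum_{n\neq0}\min(\beta_n^{-2},n^{-2})\le C\alpha^{-1/2}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{br}
[w]\le C\alpha^{-\frac14}\|w\|_Z\,.
\end{equation}
As $w_n$ vanishes at $r=1$, we have $|w_n(r)|\le Cr\sqrt d\,\|r^{-1}\partial_rw_n\|$. Summing over $n$,
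\[
\Big\|\frac{w}{r\sqrt d}\Big\|_{L^\infty}+\Big\|\sup_\theta\frac{|\partial_rw|}r\Big\|_{L^2(r\dd r)}\le C[w]\,.
\]
The last term of $N_n$ gives
\[
\sup_r\|rw_r\|_{L^2(\dd\theta)}+\|\sqrt d\,\cR w\|+\|\sqrt d\,\tilde w\|\le C\alpha^{-\frac34}\|\tilde w\|_Z\,.
\]
Now write
\[
v\cdot\nabla w=v_r\partial_rw+\frac{v_\theta}r(\cR w+\tilde w^\bot)+\frac{\tilde v_\theta}rw_0^\bot+v_0\cdot\nabla w_0\,.
\]
The last term is annihilated by $\cQ_0$. Each of the others is the product of one factor from each of the two preceding estimates. Hence
\begin{equation}\label{bil1}
\|\cQ_0B(v,w)\|\le C\alpha^{-\frac34}\big([v]\,\|\tilde w\|_Z+[w]\,\|\tilde v\|_Z\big)\,.
\end{equation}
For the mean we use \eqref{stress}. We estimate the modes of $v_r$ and $w_r$ in $L^\infty$ and those of $\tilde w_\theta$ and $\tilde v_\theta$ in $L^2$, and obtain $\|\tau\|\le C\sum_{n\ne0}|n|\beta_n^{-9/2}N_n(v_n)N_n(w_n)$. Since $|n|\beta_n^{-9/2}\le\alpha^{-3/2}$,
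\begin{equation}\label{bil2}
\|\nabla\cS\cP_0B(v,w)\|\le C\alpha^{-\frac32}\|\tilde v\|_Z\|\tilde w\|_Z\,.
\end{equation}
Combining \eqref{br}, \eqref{bil1}, and \eqref{bil2}, we arrive at
\[
\|\cS B(v,w)\|_Z\le C\alpha^{-1}\|v\|_Z\|w\|_Z\,.
\]

\noindent\emph{Existence and uniqueness.} There is thus an absolute constant $c>0$ such that, for small $\gamma$, the right-hand side of \eqref{fix} is a contraction of the ball $\|w\|_Z\le c\alpha$. Its fixed point satisfies $\|w\|_Z\le C\|\tilde f\|$, and $[w]\le C\gamma\alpha^{3/4}$ by \eqref{br}.

Conversely, let $u\in\cE$ be a solution with $[w]\le\gamma_1\alpha^{3/4}$. By Theorem \ref{thm1}, $w$ is bounded, so $w\cdot\nabla w\in L^2$. By Proposition \ref{prop.lin}, $w$ belongs to $Z$ and solves \eqref{fix}. Then \eqref{bil1} gives $\|\tilde w\|_Z\le C\|\tilde f\|+C\gamma_1\|\tilde w\|_Z$. We fix $\gamma_1$ so that the last term is absorbed. By \eqref{bil2}, $\|w\|_Z\le C\gamma\alpha$. It remains to choose $\gamma$ with $C\gamma\le\min(c,\gamma_1)$.

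\medskip
\noindent\emph{The estimates.} The $L^2$ bounds in \eqref{est1} are contained in $\|w\|_Z\le C\|\tilde f\|$. The first bound in \eqref{est2} follows from \eqref{bil2} and \eqref{circ}. The second follows from \eqref{zerob}, applied to the force $-\cP_0B(w,w)$, for which $|g|_1\le C\|\tilde w\|\|\nabla\tilde w\|$. In particular $\|w_0\|_{L^\infty}\le C\alpha^{-1/2}\|\tilde f\|$.

To bound $\tilde w$ without a logarithm we use the fact that different modes are large at different distances from the boundary. For $r\le2$ we have $|w_n(r)|^2\le Cd(r)\|\nabla w_n\|^2$. For all $r>1$,
\[
|w_n(r)|^2\le2\|w_n\|_{L^2(|x|>r)}\|\nabla w_n\|\le2d(r)^{-\frac12}\|\sqrt d\,w_n\|\|\nabla w_n\|\,.
\]
Since $\beta_nd\ge\frac34$ for $r\ge2$, these two bounds give, for all $r>1$,
\[
|w_n(r)|^2\le\frac C{\alpha|n|}\min\big\{\beta_nd,(\beta_nd)^{-\frac12}\big\}N_n(w_n)^2\,.
\]
Summation over dyadic blocks of $n$ shows that $\sum_{n\ne0}|n|^{-1}\min\{\beta_nd,(\beta_nd)^{-1/2}\}$ is bounded independently of $\alpha$ and $r$. By the Cauchy-Schwarz inequality $\|\tilde w\|_{L^\infty}\le C\alpha^{-1/2}\|w\|_Z$, which completes the proof of \eqref{est1}. \qed

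\subsection{Proof of Theorem \ref{thm4}}

We may assume $\alpha>0$.

\medskip
\noindent(i) We use the classical passage from a neutral mode to two solutions with the same force; see \cite[Section IX.2]{Ga}. Take $h$ from Proposition \ref{prop.neutral}, and let $z\ne0$ be the real part of the corresponding solution. Since $\cL z$ is a gradient, both fields
\[
u_\pm=\alpha U+h\et\pm tz
\]
solve \eqref{NS} with $f=-\Delta(h\et)+t^2z\cdot\nabla z$. As $z\in H^2$, we have $z\cdot\nabla z\in L^1\cap L^2$. For this force $v^{\rm lin}=h\et+O(t^2)$ in $\cE$, so $[w_\pm]=O(t)$. It suffices to take $t>0$ small.

\medskip
\noindent(ii) Let $v_*=\alpha\eta_3(x^\bot-U)$ in $\Omega$, so that $u_*=\alpha U+v_*$ equals $\alpha x^\bot$ for $r\le3$. Fix $\phi\in C^\infty_{0,\sigma}(\{2<r<3\})$ with $\phi_0=0$ and $\|\phi\|=1$, and put $f=-\Delta v_*+\phi$ in $\Omega$. Then $\|f_0\|_{L^1}\le C\alpha$ and $\tilde f=\phi$.

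Let $u=u_*+w\in\cE$ be any solution, so that $\cL w+w\cdot\nabla w+\nabla q=\phi$. By \eqref{stress}, $\|w_0\|_{L^\infty}\le C\|\tilde w\|^2$. On the support of $\phi$ we have $\cL w=-\Delta w+2\alpha w^\bot$, and $w^\bot$ is a gradient. Testing with $\phi$ gives
\[
1=-\langle\tilde w,\Delta\phi\rangle-b(w,\phi,w)\le C\big(\|\tilde w\|+\|\tilde w\|^2+\|w_0\|_{L^\infty}\|\tilde w\|\big)\le C\big(\|\tilde w\|+\|\tilde w\|^3\big)\,,
\]
with $C$ independent of $\alpha$. Since $\tilde u=\tilde w$, the claim follows. \qed

\appendix
\section{A neutral mode: proof of Proposition \ref{prop.neutral}}

We place a smoothed vortex sheet in the fluid, on a scale so small that the rotation is negligible. We then adjust the velocities on its two sides by a degree argument.

\medskip
\noindent\emph{Scaling.} Let $T$ be large, and set
\[
\rho=\max(1,\alpha^{-\frac12})\,,\qquad n=\lceil T^2\rho\,\alpha^{\frac12}\rceil\,,\qquad\epsilon=\frac2n\,,\qquad y=n\log\frac r\rho-T\,.
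\]
Thus $n\ge T^2$ and $\alpha\rho^2\le n^2T^{-4}$, and $\Omega$ contains $\{y>-T\}$. Let $c=(c_-,c_+)$ range over a small closed disk $K\subset\R^2$ centered at $c^*=(4\sqrt3,-4\sqrt3)$. Fix a smooth $\Theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and define
\[
V(y)=\eta(4|y|/T)\big(c_-+(c_+-c_-)\Theta(Ty)\big)\,,\qquad h=\frac nrV\,,\qquad\hat V=V-\frac{\alpha(r^2-1)}n\,.
\]
In this appendix primes denote derivatives in $y$. On bounded $y$ intervals we have $r/\rho=1+O(T/n)$ and $\hat V-V=O(T^{-2})$, uniformly in $\alpha$. Since $\sigma=n^2r^{-2}V'$,
\begin{equation}\label{size}
\|\Delta(h\et)\|_{L^1}=2\pi n^2\int r^{-1}|V''-\epsilon V'|\dd y\le C_T\frac{n^2}\rho\le C_T'\max(\alpha,\alpha^{\frac12})\,.
\end{equation}
It is therefore enough to find one value of $T$ which works for all $\alpha$.

We have $W=-n\hat V/r^2$, and \eqref{vort} with $F=0$ becomes
\begin{equation}\label{OS}
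\big((\partial_y-\epsilon)^2-1\big)(\psi''-\psi)=i\hat V(\psi''-\psi)-i(\hat V''-\epsilon\hat V')\psi\,.
\end{equation}
Put $z=\psi''-\psi$ and $p=z+i\hat V\psi$. Then \eqref{OS} is equivalent to
\begin{equation}\label{sys}
p'=q+2i\hat V\psi'+2\epsilon z+i\epsilon\hat V\psi\,,\qquad q'=(1-\epsilon^2)z-i\hat V\psi-i\epsilon\hat V\psi'\,.
\end{equation}
This is a first order system for $X[\psi]=(\psi,\psi',p,q)$, whose coefficients contain no derivative of $\hat V$.

\medskip
\noindent\emph{The vortex sheet.} Consider first \eqref{sys} with $\epsilon=0$ and $\hat V=c_\pm$ for $\pm y>0$. Let $\lambda=\sqrt{1+ic_-}$ and $\mu=\sqrt{1+ic_+}$, with positive real parts. The solutions decaying at $-\infty$ are spanned in $y<0$ by $e^y$ and $e^{\lambda y}$. Those decaying at $+\infty$ are spanned in $y>0$ by $e^{-y}$ and $e^{-\mu y}$. The determinant of the four vectors $X(0)$ is
\[
\begin{vmatrix}1&1&\lambda^2-1&1-\lambda^2\\1&\lambda&2(\lambda^2-1)&0\\1&-1&\mu^2-1&\mu^2-1\\1&-\mu&2(\mu^2-1)&0\end{vmatrix}
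=-2(\lambda-1)(\mu-1)(\lambda+\mu)\,\Pi(c)\,,
\]
where
\[
\Pi(c)=\lambda^2+\mu^2-\lambda\mu+\lambda+\mu+1\,.
\]
At $c^*$ we have $\lambda=\bar\mu=2+i\sqrt3$, and hence $\Pi(c^*)=2-7+4+1=0$. This is the neutral mode of \cite{D,TG}. Moreover
\[
\partial_{c_-}\Pi(c^*)=\tfrac{3i}{14}(5+i\sqrt3)\,,\qquad\partial_{c_+}\Pi(c^*)=\tfrac{3i}{14}(5-i\sqrt3)\,,
\]
and these numbers are linearly independent over $\R$. We fix $K$ so small that $\lambda,\mu\ne1$ on $K$ and that $\Pi$ has no zero and has winding number $\pm1$ on $\partial K$.

\medskip
\noindent\emph{The two outer problems.} In $\Omega_\pm=\Omega\cap\{\pm y>1\}$ we have $|V'|\le C/T$, and therefore
\[
r|\partial_rk|=r^{-2}|n^2V'-2nV-2\alpha|\le\frac{Cn^2}{Tr^2}\,.
\]
Let $w\in\cP_nH^1_0(\Omega_\pm)$ be solenoidal. For large $T$, \eqref{re} and $\|\nabla w\|\ge(n-1)\|w/r\|$ give
\begin{equation}\label{outer}
\Re\langle\cL w,w\rangle\ge\tfrac12\|\nabla w\|^2\,.
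\end{equation}
Since $u_*=O(r^{-1})$ and $\nabla u_*=O(r^{-2})$, we also have $|\Im\langle\cL w,w\rangle|\ge\alpha n\|w\|^2-C_{T,\alpha}\|\nabla w\|^2$. So $|\langle\cL w,w\rangle|$ dominates $\|w\|_{H^1}^2$, and the Lax-Milgram theorem applies in $\Omega_\pm$.

Prescribe $(\psi,\psi')(\pm1)=(1,0)$ or $(0,1)$, and lift these data by fixed smooth functions supported in $1\le\pm y\le2$. We obtain solutions $\psi^1_\pm,\psi^2_\pm$ of \eqref{OS} in $\Omega_\pm$ with these data, depending continuously on $c$. Their velocities lie in $H^1(\Omega_\pm)$, and those of $\psi^j_-$ vanish at $r=1$. Because $\|\nabla w\|=\|\rot w\|\ge(n-1)\|w/r\|$, the right-hand side of \eqref{outer} is at least an absolute constant times $n^3\rho^{-2}J(\psi)^2$, where
\[
J(\psi)^2=\int_{\Omega_\pm}(\rho/r)^2\big(|\psi|^2+|\psi'|^2+|\psi''|^2\big)\dd y\,.
\]
The coefficients of \eqref{OS} are uniformly bounded for $1\le|y|\le2$, so the lifting contributes at most $Cn^3\rho^{-2}J(\psi)$ to the weak formulation. Hence
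\begin{equation}\label{Jb}
J(\psi^j_\pm)\le C\,,\qquad\text{uniformly in }T,\ \alpha,\text{ and }c\in K\,.
\end{equation}

\noindent\emph{Matching.} Extend the $\psi^j_\pm$ to all of $\Omega$ as solutions of \eqref{OS}, and let $\Pi_{T,\alpha}(c)$ be the determinant of the four vectors $X[\psi^j_\pm](0)$. Take any sequence of parameters with $T\to\infty$, $\alpha>0$ arbitrary, and $c$ convergent in $K$. By \eqref{Jb} and \eqref{sys}, the functions $\psi,\psi',p,q'$ are bounded in $L^2(1<\pm y<2)$, and $q$ is bounded in $H^{-1}$ there. So $X[\psi^j_\pm]$ is bounded on this interval, and by \eqref{sys} on every bounded interval.

The coefficients of \eqref{sys} converge almost everywhere, and boundedly on bounded intervals, to those of the vortex sheet. Along a subsequence, $X[\psi^j_\pm]$ thus converges locally uniformly to a solution of the limit system. By \eqref{Jb} and Fatou's lemma, the limit of $\psi^j_\pm$ lies in $H^2(\pm y>1)$. It is therefore the unique combination of the two decaying exponentials which has the prescribed data at $\pm1$. We conclude that
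\[
\Pi_{T,\alpha}(c)\to e(c)\,\Pi(c)\qquad\text{as }T\to\infty\,,
\]
uniformly in $c\in K$ and $\alpha>0$, where $e$ is continuous and has no zero in $K$.

Hence, for one large $T$ and all $\alpha>0$, the function $\Pi_{T,\alpha}$ has winding number $\pm1$ on $\partial K$, and so it vanishes at some $c\in K$. For this $c$ a nontrivial combination of $\psi^1_-,\psi^2_-$ coincides with a combination of $\psi^1_+,\psi^2_+$. Its velocity is a nonzero solution of \eqref{lin} with $F=0$ in $\cP_nH^1_0(\Omega)$, and hence in $H^2$. Together with \eqref{size} this proves the proposition. \qed

\end{document}
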